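\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\xnm}[1]{\left\vert\!\left\vert\!\left\vert#1\right\vert\!\right\vert\!\right\vert}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\noindent}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\nx}{\nabla_x}
\newcommand{\mh}{\mu^{\frac12}}
\newcommand{\mhh}{\mu^{-\frac12}}
\newcommand{\fs}{\mathfrak{F}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\nk}{\mathcal{N}}
\newcommand{\pk}{\mathbb{P}}
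\newcommand{\ik}{\mathbb{I}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\xx}{\mathcal{X}}

\begin{document}

\title[Hydrodynamic Limit without Boundary Layers]{Hydrodynamic Limit of the Boltzmann Equation in 2D Domains without Boundary Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Wu proved that small stationary solutions of the Boltzmann equation in a planar convex domain with diffusive boundary approach the steady Navier--Stokes--Fourier system in a weighted $L^\infty$ norm, with error $O(\e^{2-\delta})$. We give a short proof that constructs no boundary layer. One $L^2$ estimate with a spatial weight replaces the Milne problem with geometric correction, its regularity theory, and the $L^{2m}$ estimates. The error improves to $O(\e^2\abs{\ln\e}^6)$, and convexity is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Presentation}

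Let $\Omega\subset\R^2$ be a bounded connected open set with smooth boundary and outward unit normal $n$. A steady gas in $\Omega$ with Knudsen number $\e$ and a diffusely reflecting wall is described by
\begin{equation}\label{boltzmann}
\left\{
\begin{aligned}
\e v\cdot\nx\fs^\e&=Q[\fs^\e,\fs^\e]&&\text{in }\Omega\times\R^2,\\
\fs^\e(x,v)&=\mu_b^\e(x,v)\int_{\xi\cdot n>0}\fs^\e(x,\xi)\abs{\xi\cdot n}\ud\xi&&\text{for }x\in\p\Omega,\ v\cdot n<0.
\end{aligned}
\right.
\end{equation}
The collision operator is
\[
Q[F,G](v)=\int_{\R^2}\int_{\mathbb S^1}q\,\big(F(\xi_*)G(v_*)-F(\xi)G(v)\big)\ud\omega\ud\xi,\qquad q=q_0\abs{\omega\cdot(v-\xi)},
\]
where $q_0>0$, $\xi_*=\xi+\omega\,(\omega\cdot(v-\xi))$ and $v_*=v-\omega\,(\omega\cdot(v-\xi))$. The wall Maxwellian and the reference Maxwellian are
\[
\mu_b^\e=\frac{\rho_b^\e}{\theta_b^\e\sqrt{2\pi}}\exp\Big(-\frac{\abs{v-u_b^\e}^2}{2\theta_b^\e}\Big),\qquad
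\mu=\frac1{\sqrt{2\pi}}\exp\Big(-\frac{\abs v^2}2\Big).
\]
We assume that, uniformly on $\p\Omega$ and with smooth first-order coefficients,
\begin{equation}\label{expansion}
(\rho_b^\e,u_b^\e,\theta_b^\e)=(1,0,1)+\e(\rho_{b,1},u_{b,1},\theta_{b,1})+O(\e^2).
\end{equation}
We also assume that the wall is impermeable and that its flux is normalized:
\begin{equation}\label{flux}
\int_{v\cdot n>0}\mu_b^\e\abs{v\cdot n}\ud v=\int_{v\cdot n<0}\mu_b^\e\abs{v\cdot n}\ud v=1.
\end{equation}
The first equality means $u_b^\e\cdot n=0$, so $u_{b,1}\cdot n=0$. Note that $\mu$ also satisfies \eqref{flux}.

For $\vartheta\ge3$ and $0\le\varrho<\frac14$, put $\br v=(1+\abs v^2)^{\frac12}$ and
\[
w(v)=\br v^\vartheta\ue^{\varrho\abs v^2},\qquad\nm f_w=\nm{wf}_{L^\infty},
\]
where the supremum is over the set on which $f$ is defined. Let
\[
m^\e=\mhh(\mu_b^\e-\mu),\qquad\mu_1=\mh\Big(\rho_{b,1}+u_{b,1}\cdot v+\theta_{b,1}\frac{\abs v^2-2}2\Big).
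\]
Since $\varrho<\frac14$, Taylor's formula gives, for small $\e$,
\begin{equation}\label{taylor}
\nm{m^\e-\e\mu_1}_w\le C\e^2.
\end{equation}

\subsection{Linearization}

Given $M_0>0$, we look for $\fs^\e=M_0(\mu+\mh f^\e)$ with
\begin{equation}\label{mass}
\int_\Omega\int_{\R^2}f^\e\mh\ud v\ud x=0.
\end{equation}
Dividing $\fs^\e$ by $M_0$ only replaces $q_0$ by $M_0q_0$. We may therefore take $M_0=1$ in the proofs. Define
\begin{gather*}
\lc[f]=-\mhh\big(Q[\mu,\mh f]+Q[\mh f,\mu]\big),\qquad\Gamma[f,g]=\mhh Q[\mh f,\mh g],\\
z[f](x)=\int_{v\cdot n>0}\mh f\abs{v\cdot n}\ud v,\qquad\pp[f]=z[f]\mh .
\end{gather*}
With $\gamma_\pm=\{(x,v)\in\p\Omega\times\R^2:\pm v\cdot n>0\}$, problem \eqref{boltzmann} becomes
\begin{equation}\label{perturbed}
\e v\cdot\nx f^\e+\lc[f^\e]=\Gamma[f^\e,f^\e],\qquad f^\e|_{\gamma_-}=\pp[f^\e]+m^\e\big(1+z[f^\e]\big).
\end{equation}

\subsection{Background and Methods}

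\subsubsection{Asymptotic Analysis}
Hilbert's expansion $f^\e\approx\e F_1+\e^2F_2$ leads formally to the Navier--Stokes--Fourier system; see \cite{Sone}. Esposito, Guo, Kim and Marra \cite{EGKM18} justified the steady limit in integral norms, building on the $L^2$--$L^\infty$ method of \cite{Guo,EGKM13}.

The difficulty with a pointwise rate is that $\e F_1+\e^2F_2$ misses the boundary condition by $O(\e^2)$. The global energy inequality then bounds the non-hydrodynamic part of the remainder by $O(\e^{5/2})$ in $L^2$. Passing from $L^2$ to $L^\infty$ in the plane costs a factor $\e^{-1}$, which leaves only $\e^{3/2}$.

\subsubsection{Boundary Layer Approach}
Wu \cite{Wu} reached $\e^{2-\delta}$ in convex domains by cancelling this mismatch with a boundary layer. The classical layer of \cite{BCN} is too singular at grazing velocities for his remainder estimate, so he uses the geometric correction of \cite{WG,Wu16}. His proof develops well-posedness, decay and weighted $W^{1,\infty}$ estimates for the corrected Milne problem. It also needs a third interior term and an $L^{2m}$--$L^\infty$ theory.

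Wu and Ouyang \cite{WO} follow the same route in three dimensions and obtain $\e^{4/3-\delta}$. Ouyang and Wu \cite{OW} treat in-flow data in general domains with a cut-off flat layer, and prove convergence in $L^2$. We know of no earlier proof of the rate $\e^{2-\delta}$ that avoids boundary layers.

\subsubsection{Localized Energy Estimate}
We leave the mismatch in place. We show that the linear problem carries bounded boundary data to a bounded solution, losing only a power of $\abs{\ln\e}$. The value of the solution at a point $y$ is controlled by its $L^2$ average at distance about $\e$ from $y$. The global energy inequality is wasteful because it charges the whole boundary to that one point. We therefore use the weight
\[
\sigma(x)=\big(\ell^2+\abs{x-y}^2\big)^{\frac12},\qquad\ell\simeq\e\abs{\ln\e}^4 .
\]
\begin{itemize}
\item \textbf{Weighted energy.} We multiply the equation by $f/\sigma$. The boundary data then cost only $\int_{\p\Omega}\sigma^{-1}=O(\abs{\ln\e})$. The derivative of the weight meets one purely hydrodynamic flux, namely pressure times velocity.
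\item \textbf{Pressure.} By the momentum balance, the pressure is no larger than the non-hydrodynamic part, up to a logarithm. This makes that flux harmless.
\item \textbf{Velocity and temperature.} Testing against a two-term Hilbert expansion of the adjoint problem bounds both, with no negative power of $\e$. The inequalities close once $\ell/\e$ exceeds the logarithmic losses.
\end{itemize}
This combination is the new point. Several of its ingredients are borrowed. The cancellation in the third item is that of Ouyang and Wu \cite{OW}, here with a weight. Weights like $\sigma$, and logarithmically sharp Stokes estimates for them, are a standard tool for pointwise finite element bounds; see \cite{DNW}. The passage to $L^\infty$ is a local form of Guo's double Duhamel argument \cite{Guo}. The truncation that gives positivity is due to Arkeryd and Nouri \cite{AN}. A Fredholm argument for existence is also used in \cite{EGMW}.

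\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $M_0>0$ and assume \eqref{expansion} and \eqref{flux}. There are $C_*,\kappa>0$, depending only on $\Omega$ and $M_0q_0$, with the following property. If
\begin{equation}\label{small}
\nm{u_{b,1}}_{L^\infty}+\nm{\theta_{b,1}}_{L^\infty}\le C_*,
\end{equation}
then for all small $\e$ problem \eqref{boltzmann} has exactly one solution $\fs^\e=M_0(\mu+\mh f^\e)$ satisfying \eqref{mass} and $\|\br v^3f^\e\|_{L^\infty}\le\kappa\e$. This solution is positive.

For every $\vartheta\ge3$ and $0\le\varrho<\frac14$ there are $C,\e_0>0$ such that, for $\e<\e_0$,
\begin{equation}\label{rate}
\nm{\br v^\vartheta\ue^{\varrho\abs v^2}(f^\e-\e F)}_{L^\infty}\le C\e^2\abs{\ln\e}^6,\qquad\nm{f^\e-\e F}_{L^2}\le C\e^2 .
\end{equation}
In particular, the first norm is at most $C(\delta)\e^{2-\delta}$ for every $\delta>0$. Here
\[
F=\mh\Big(\rho+u\cdot v+\theta\frac{\abs v^2-2}2\Big),
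\]
and $(\rho,u,\theta)$ is a smooth solution of
\begin{equation}\label{nsf}
\left\{
\begin{aligned}
&u\cdot\nx u-\gamma_1\Delta_xu+\nx P_2=0,\qquad\nx\cdot u=0,\\
&u\cdot\nx\theta-\gamma_2\Delta_x\theta=0,\qquad\nx(\rho+\theta)=0,\qquad\textstyle\int_\Omega\rho\ud x=0,\\
&(\rho,u,\theta)=(\rho_{b,1}+M,\,u_{b,1},\,\theta_{b,1})\quad\text{on }\p\Omega.
\end{aligned}
\right.
\end{equation}
The constants $\gamma_1,\gamma_2>0$ are given by \eqref{viscosity}. The function $M(x)$ on $\p\Omega$ is determined by the two conditions on $\rho$ in the second line.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Wu}. The two statements correspond as follows.
\begin{enumerate}
\item The smallness hypothesis there is $\nm{m^\e}_w\le C_0\e$ with $C_0$ small. It gives $\nm{\mu_1}_w\le C_0$, and hence \eqref{small}. No derivative of the data has to be small.
\item Only the out-flow half of \eqref{flux} is displayed in \cite{Wu}. The in-flow half expresses conservation of mass, and the linear theory there requires it as a compatibility condition. Both halves are stated in \cite{WO}.
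\item In \cite{Wu} the solution is written $M_0\mu+\mh f^\e$, but the linearized equation is the one for $M_0=1$, where the two notations agree. For other $M_0$ the perturbation must carry the factor $M_0$, as it does here, because the boundary condition is linear in $\fs^\e$.
\item Uniqueness is meant among small perturbations, as in \cite{EGKM13}, to which \cite{Wu} refers for this point. For small $\e$, our class contains every solution that obeys Wu's error bound.
\end{enumerate}
\end{remark}

Constants $C,c>0$ may depend on $\Omega$, $q_0$, $w$ and the wall data, but never on $\e$, $y$ or $\ell$. The constants $C_1,C_2$, and all constants in Subsections \ref{sec:elliptic} and \ref{sec:L2}, depend only on $\Omega$ and $q_0$.

Section 2 collects the tools, including the four classical theorems that we quote. No result of \cite{Wu} is used. Section 3 builds the approximate solution, Section 4 treats the linear problem, and Section 5 proves Theorem \ref{main}.

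\section{Preliminaries}

\subsection{Linearized Boltzmann Operator}

All $L^2$ norms in velocity use the measure $(2\pi)^{-\frac12}\ud v$, for which $\mu$ has mass one. We write $\br{\cdot,\cdot}$ and $\abs\cdot_2$ for the inner product and norm in $v$. We write $\nm\cdot_2$ for the $L^2$ norm on $\Omega$ or $\Omega\times\R^2$.

We take the following elementary facts for granted; see \cite{CIP}. The operator $\lc$ is symmetric, nonnegative, and commutes with rotations and reflections. Its null space $\nk$ consists of the functions
\begin{equation}\label{null}
\mh\Big(p+b\cdot v+c\,\frac{\abs v^2-4}2\Big),\qquad p,c\in\R,\ b\in\R^2.
\end{equation}
The orthogonal projection $\pk$ onto $\nk$ satisfies $\pk\Gamma[f,f]=0$. Finally $\lc=\nu-K$, where $\nu=\iint q\mu(\xi)\ud\omega\ud\xi$ satisfies $\nu_0\br v\le\nu\le\nu_1\br v$, and
\[
K[f]=\iint q\,\mh(\xi)\Big(\mh(\xi_*)f(v_*)+\mh(v_*)f(\xi_*)-\mh(v)f(\xi)\Big)\ud\omega\ud\xi .
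\]
Put $f^\perp=(\ik-\pk)f$, $\abs f_\nu=|\nu^{\frac12}f|_2$ and $\nm f_\nu=\|\nu^{\frac12}f\|_2$. Since $\vartheta\ge3$, we have $\abs f_\nu\le C\nm f_w$.

The kernel of $K$ in the plane differs from the familiar three-dimensional one, so we prove what we need.

\begin{lemma}\label{lem:K}
For every $\eta>0$ there is $C_\eta$ such that, for functions of $v$,
\begin{equation}\label{Kbound}
\nm{\nu^{-1}K[f]}_w\le\eta\nm f_w+C_\eta\abs f_2 .
\end{equation}
Moreover $\br{\lc[f],f}\ge c|f^\perp|_\nu^2$. If $g\in\nk^\perp$ and $\nm g_w<\infty$, then $\lc^{-1}g\in\nk^\perp$ exists and $\nm{\lc^{-1}g}_w<\infty$.
\end{lemma}

\begin{proof}
Write $\xi=v+t_1\omega+t_2\omega^\perp$. Then $q=q_0\abs{t_1}$, $v_*=v+t_1\omega$ and $\xi_*=v+t_2\omega^\perp$. Use $\abs{t_1}\ud t_1\ud\omega=2\ud v_*$ in the first term of $K$ and $\abs{t_2}\ud t_2\ud\omega=2\ud\xi_*$ in the second. This gives the symmetric kernel
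\[
k(v,v')=\frac{2q_0}{\sqrt{2\pi}}\,\ue^{-\frac{r^2+\beta^2}8}\bigg(\int_\R\Big(1+\frac{\abs t}r\Big)\ue^{-\frac{(s+t)^2}2}\ud t-2r\ue^{-\frac{s^2}2}\bigg),
\]
where $v'=v+re$ with $r>0$ and $\abs e=1$, $s=v\cdot e^\perp$, and $\beta=r+2v\cdot e$. Since $\abs{v'}^2-\abs v^2=r\beta$, we have $w(v)/w(v')\le C\br r^\vartheta\ue^{\varrho(r^2+\beta^2)/2}$. As $\varrho<\frac14$ and $\abs s\le\abs v$,
\[
\abs{k(v,v')}\Big(1+\frac{w(v)}{w(v')}\Big)\le\frac{C\nu(v)}r\,\ue^{-c(r^2+(v\cdot e)^2)} .
\]
Let $k''$ be the restriction of $k$ to $\{\abs v\le R,\ \abs{v'}\le R,\ r\ge R^{-1}\}$, and let $k'=k-k''$. On the support of $k'$ we have $\abs v\ge R/2$, or $r\ge R/2$, or $r\le R^{-1}$. Integrating in $\ud v'=r\ud r\ud e$, we get for large $R$
\[
\int\abs{k'(v,v')}\Big(1+\frac{w(v)}{w(v')}\Big)\ud v'\le\eta\nu(v).
\]
Let $K',K''$ be the corresponding operators. Then $\nu^{-1}K'$ has norm at most $\eta$ for $\nm\cdot_w$, and by Schur's test also for $\abs\cdot_\nu$. The kernel $k''$ is bounded and compactly supported. This proves \eqref{Kbound}.

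It also shows that $\nu^{-1}K$ is compact for $\abs\cdot_\nu$. Hence the nonnegative operator $\lc$ is coercive on $\nk^\perp$, and $f=\lc^{-1}g$ exists with $\abs f_\nu<\infty$. Take $\eta=\frac12$ and write $(1-\nu^{-1}K')f=\nu^{-1}(g+K''f)$. The Neumann series converges in both norms, so $\nm f_w<\infty$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
For functions of $v$,
\[
\nm{\nu^{-1}\Gamma[f,g]}_w\le C\nm f_w\nm g_w,\qquad\big|\nu^{-\frac12}\Gamma[f,g]\big|_2\le C\abs f_\nu\abs g_\nu .
\]
The second constant depends only on $q_0$.
\end{lemma}

\begin{proof}
We have $\Gamma[f,g]=\iint q\mh(\xi)\big(f(\xi_*)g(v_*)-f(\xi)g(v)\big)\ud\omega\ud\xi$. Conservation of energy gives $w(v)\le w(v_*)w(\xi_*)$, and the first bound follows. By Cauchy's inequality,
\[
\nu^{-1}\Gamma[f,g]^2\le2\iint q\big(f(\xi_*)^2g(v_*)^2+f(\xi)^2g(v)^2\big)\ud\omega\ud\xi .
\]
Integrate in $v$. The collision map preserves $q\ud v\ud\xi$, and $q\le C\nu(v)\nu(\xi)$. This gives the second bound.
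\end{proof}

\subsection{Formulation and Classical Results}

We work in the Banach space
\[
\xx=\big\{f:\ \nm f_w+\nm{\nu^{-1}v\cdot\nx f}_w<\infty\big\}.
\]
A function $f\in\xx$ is Lipschitz along almost every chord of $\Omega$ in direction $v$. It therefore has traces on $\gamma_\pm$, and their weighted supremum is at most $\nm f_w$. Integration along chords gives Green's identity
\begin{equation}\label{green}
\int_\Omega\big(\br{v\cdot\nx f,\psi}+\br{f,v\cdot\nx\psi}\big)=\int_{\p\Omega}\br{(v\cdot n)f,\psi}\qquad(f,\psi\in\xx).
\end{equation}
By density, it also holds for $\psi=\chi(x)\varphi(v)$ with $\chi\in H^1(\Omega)$ and $\nm\varphi_w<\infty$. We write $\nm\cdot_{\gamma_\pm}$ for the $L^2$ norm on $\gamma_\pm$ with weight $\abs{v\cdot n}$.

We quote four results. The first two concern the Stokes system.

\medskip\noindent\textbf{(A) Regularity} (\cite{AG}, \cite[Section IV.6]{Galdi}). Let $j\ge-1$ be an integer and $1<r<\infty$. Let $g\in W^{j,r}(\Omega)$ and $d\in W^{j+1,r}(\Omega)$ with $\int_\Omega d=0$. Then
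\begin{equation}\label{stokes}
-\Delta\phi+\nabla\varpi=g,\qquad\nabla\cdot\phi=d,\qquad\phi|_{\p\Omega}=0,\qquad\int_\Omega\varpi=0
\end{equation}
has a unique solution in $W^{j+2,r}\times W^{j+1,r}$, and
\[
\nm\phi_{W^{j+2,r}}+\nm\varpi_{W^{j+1,r}}\le C\big(\nm g_{W^{j,r}}+\nm d_{W^{j+1,r}}\big).
\]
We also use the corresponding theory for scalar Dirichlet problems.

\medskip\noindent\textbf{(B) Maximum modulus} (\cite{MR}; see \cite{Agmon} for the biharmonic form). If $U$ is smooth on $\bar\Omega$, $-\Delta U+\nabla\varpi=0$ and $\nabla\cdot U=0$, then $\nm U_{L^\infty(\Omega)}\le C(\Omega)\nm U_{L^\infty(\p\Omega)}$.

\medskip\noindent\textbf{(C) Velocity averaging} (\cite{GLPS}). If $f$ and $v\cdot\nx f$ range over bounded subsets of $L^2(\R^2\times\R^2)$, and $\varphi$ is bounded with compact support, then $\int f\varphi\ud v$ is bounded in $H^{1/2}(\R^2)$.

\medskip\noindent\textbf{(D) Stability of the index} (\cite[Chapter IV, \S5]{Kato}, with Peetre's lemma). Let $T_t$, $0\le t\le1$, be a norm-continuous family of bounded operators between two Banach spaces. Suppose $\nm f\le C(\nm{T_tf}+\nm{Jf})$ for a compact operator $J$. Then each $T_t$ has closed range and finite-dimensional kernel, and its index does not depend on $t$.

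\subsection{Weighted Elliptic Estimates}\label{sec:elliptic}

For $y\in\bar\Omega$ and $0<\ell\le1$, put
\[
\sigma(x)=\big(\ell^2+\abs{x-y}^2\big)^{\frac12},\qquad\Lambda=1+\abs{\ln\ell}.
\]
Then $\ell\le\sigma\le C$ and $\abs{\nabla\sigma}\le1$. The part of $\p\Omega$ in any disk of radius $r$ has length at most $Cr$, so
\begin{equation}\label{logint}
\int_{\p\Omega}\sigma^{-1}\le C\Lambda.
\end{equation}
We also have the logarithmic Hardy inequality
\begin{equation}\label{hardy}
\nm{\chi/\sigma}_2\le C\Lambda\nm\chi_{H^1(\Omega)} .
\end{equation}
To see this, extend $\chi$ to $H^1(\R^2)$ with support in a fixed disk, and use polar coordinates about $y$. On that disk, $r\sigma^{-2}=\p_r\ln(\sigma/\ell)$ and $0\le\ln(\sigma/\ell)\le C\Lambda r/\sigma$. An integration by parts in $r$ gives $\int\chi^2\sigma^{-2}\le C\Lambda\int\abs\chi\abs{\nabla\chi}\sigma^{-1}$, and \eqref{hardy} follows.

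\begin{lemma}\label{lem:elliptic}
\textup{(i)} If $g\in L^2$ and $d=0$, the solution of \eqref{stokes} satisfies
\[
\nm{\nabla\phi}_2+\nm{\sigma\nabla^2\phi}_2+\big\|\sigma^{\frac12}\nabla\phi\big\|_{L^2(\p\Omega)}\le C\Lambda\nm{\sigma g}_2 .
\]
The same bound holds for $-\Delta\phi=g$, $\phi|_{\p\Omega}=0$.

\textup{(ii)} Let a function $p$ and a matrix field $\Pi$ lie in $L^2(\Omega)$, with $\nabla p+\nabla\cdot\Pi=0$ and $\int_\Omega p=0$. Then
\[
\nm{p/\sigma}_2\le C\Lambda\nm{\Pi/\sigma}_2 .
\]
\end{lemma}

\begin{proof}
Let $l$ run over the three affine functions $\ell$, $x_1-y_1$, $x_2-y_2$, whose squares add up to $\sigma^2$. If $(\phi,\varpi)$ solves \eqref{stokes}, then
\begin{equation}\label{commute}
-\Delta(l\phi)+\nabla(l\varpi)=lg-2(\nabla l\cdot\nabla)\phi+\varpi\nabla l,\qquad\nabla\cdot(l\phi)=ld+\phi\cdot\nabla l .
\end{equation}

\step{Step 1: Proof of (i).}
By \eqref{hardy}, $\nm g_{H^{-1}}\le C\Lambda\nm{\sigma g}_2$. So (A) with $j=-1$ gives $\nm\phi_{H^1}+\nm\varpi_2\le C\Lambda\nm{\sigma g}_2$. Now (A) with $j=0$, applied to \eqref{commute}, bounds $\nm{l\phi}_{H^2}$ by $C\Lambda\nm{\sigma g}_2$. This controls $\nm{\sigma\nabla^2\phi}_2$. The trace inequality in $W^{1,1}$ gives
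\[
\int_{\p\Omega}\sigma\abs{\nabla\phi}^2\le C\big(\nm{\nabla\phi}_2^2+\nm{\nabla\phi}_2\nm{\sigma\nabla^2\phi}_2\big).
\]
For the Laplacian, omit the pressure and the divergence.

\step{Step 2: Proof of (ii).}
Put $a=\nm{p/\sigma}_2$, and let $d$ be $p/\sigma^2$ minus its mean. By \eqref{hardy}, $\abs{\int\chi p/\sigma^2}\le C\Lambda a\nm\chi_{H^1}$. Taking $\chi=1$ shows that $\nm{\sigma d}_2\le C\Lambda a$.

Let $(\phi,\varpi)$ solve \eqref{stokes} with data $(0,d)$. Let $(\phi',\varpi')$ solve it with arbitrary data $(g',d')\in L^2\times H^1$, $\int d'=0$. Testing each system against the other velocity, and using (A), gives
\[
\int g'\cdot\phi-\int\varpi d'=-\int\varpi'd=-\int\varpi'\frac p{\sigma^2}\le C\Lambda a\big(\nm{g'}_2+\nm{d'}_{H^1}\big).
\]
Since $\varpi$ has mean zero, it follows that $\nm\phi_2+\nm\varpi_{H^{-1}}\le C\Lambda a$. Then (A) with $j=-1$, applied to \eqref{commute}, yields $\nm{\sigma\nabla\phi}_2\le C\Lambda a$. Finally,
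\[
a^2=\int pd=\int p\,\nabla\cdot\phi=-\int\Pi:\nabla\phi\le C\Lambda a\nm{\Pi/\sigma}_2 .\qedhere
\]
\end{proof}

\section{Asymptotic Analysis}

\subsection{Interior Expansion}

The components of
\[
A=\mh\,\frac{\abs v^2-4}2\,v,\qquad B=\mh\Big(v\otimes v-\frac{\abs v^2}2I\Big)
\]
lie in $\nk^\perp$. By Lemma \ref{lem:K}, $\hat A=\lc^{-1}A$ and $\hat B=\lc^{-1}B$ have finite norm $\nm\cdot_w$ for every $w$. Invariance under rotations and reflections gives $\langle A_k,\hat B_{ij}\rangle=\langle B_{ij},\hat A_k\rangle=0$ and
\begin{equation}\label{viscosity}
\langle B_{kl},\hat B_{ij}\rangle=\gamma_1(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}),\qquad\langle A_i,\hat A_j\rangle=2\gamma_2\delta_{ij}.
\end{equation}
Both constants are positive by coercivity. If $\psi\in\nk$ has coefficients $(p,b,c)$ in \eqref{null}, then
\begin{equation}\label{vpsi}
(\ik-\pk)[v_k\psi]=\textstyle\sum_lb_lB_{kl}+cA_k .
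\end{equation}

The next identities are used twice: for the approximate solution, and for the test function in Section 4.

\begin{lemma}\label{lem:hilbert}
Let $\phi\in H^2(\Omega)^2$ be divergence-free and let $\zeta\in H^2(\Omega)$. Put
\[
\Psi_0[\phi,\zeta]=\mh\Big(\phi\cdot v+\zeta\frac{\abs v^2-4}2\Big),\qquad\Psi_1[\phi,\zeta]=\hat B:\nx\phi+\hat A\cdot\nx\zeta .
\]
Then $\lc[\Psi_0]=0$ and $\lc[\Psi_1]=v\cdot\nx\Psi_0$. For $\psi\in\nk$ with coefficients $(p,b,c)$,
\[
\br{\psi,v\cdot\nx\Psi_1}=\gamma_1\,b\cdot\Delta_x\phi+2\gamma_2\,c\,\Delta_x\zeta .
\]
\end{lemma}

\begin{proof}
Since $\nx\cdot\phi=0$, we have $v\cdot\nx\Psi_0=B:\nx\phi+A\cdot\nx\zeta$. The last formula follows from \eqref{vpsi}, \eqref{viscosity} and $\Psi_1\in\nk^\perp$.
\end{proof}

\begin{lemma}\label{lem:nsf}
If $C_*$ is small, then \eqref{nsf} has a smooth solution with $\nm{(\rho,u,\theta)}_{L^\infty}\le C(\Omega,q_0)\,C_*$.
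\end{lemma}

\begin{proof}
Let $U$ solve the homogeneous Stokes system with boundary value $u_{b,1}$. It exists and is smooth by (A), because $u_{b,1}\cdot n=0$. By (B), $\nm U_{L^\infty}\le C(\Omega)C_*$.

For $u\in L^\infty$, let $\Phi(u)$ be the velocity in \eqref{stokes} with $g=-\gamma_1^{-1}\nabla\cdot(u\otimes u)$ and $d=0$. By (A) and $W^{1,4}\subset L^\infty$, the map $u\mapsto U+\Phi(u)$ is a contraction of the ball $\nm u_{L^\infty}\le2C(\Omega)C_*$ when $C_*$ is small. Its fixed point is smooth by repeated use of (A).

The equation for $\theta$ is linear, and the maximum principle gives $\abs\theta\le C_*$. Put $\rho=\bar\theta-\theta$, where $\bar\theta$ is the mean of $\theta$, and put $M=\rho|_{\p\Omega}-\rho_{b,1}$.
\end{proof}

Choose the additive constant in $P_2$ so that $P_2+\frac12\abs u^2$ has mean zero. Define
\[
F_1=F=\bar\theta\mh+\Psi_0[u,\theta],\qquad F_2=\Big(\tfrac12\mhh F_1^2\Big)^\perp-\Psi_1[u,\theta]+\Big(P_2+\tfrac12\abs u^2\Big)\mh .
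\]

\begin{lemma}\label{lem:approx}
The function $f_a=\e F_1+\e^2F_2$ belongs to $\xx$ and satisfies \eqref{mass}. Moreover
\begin{equation}\label{approx}
\e v\cdot\nx f_a+\lc[f_a]=\e^2\Gamma[F_1,F_1]+\e^3v\cdot\nx F_2,\qquad\pk[v\cdot\nx F_2]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are clear from the definitions. Put $G=\frac12\mhh F_1^2$. The function $\mu\exp(t\mhh F_1)$ is a Maxwellian for small $t$, so it annihilates $Q$. The coefficient of $t^2$ in this identity gives $\Gamma[F_1,F_1]=\lc[G]$. With Lemma \ref{lem:hilbert} we get $\lc[F_2]=\Gamma[F_1,F_1]-v\cdot\nx F_1$, which proves the first identity in \eqref{approx}.

Gaussian integration gives $\br{B,G}=u\otimes u-\frac12\abs u^2I$ and $\br{A,G}=2\theta u$. Let $\psi\in\nk$ have coefficients $(p,b,c)$. By \eqref{vpsi} and Lemma \ref{lem:hilbert},
\[
\br{\psi,v\cdot\nx F_2}=b\cdot\big(u\cdot\nx u-\gamma_1\Delta_xu+\nx P_2\big)+2c\big(u\cdot\nx\theta-\gamma_2\Delta_x\theta\big)=0 .\qedhere
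\]
\end{proof}

\subsection{Boundary Conditions}

By \eqref{flux}, $m^\e$ has zero mass flux through each half-plane $\pm v\cdot n>0$. By \eqref{taylor}, so does $\mu_1$. On $\p\Omega$ we have $F_1=\mu_1+M\mh$, and hence $(1-\pp)[F_1]=\mu_1$. The error of $f_a$ in the boundary condition of \eqref{perturbed} is therefore
\[
h_a=m^\e\big(1+z[f_a]\big)-(1-\pp)[f_a]=(m^\e-\e\mu_1)+m^\e z[f_a]-\e^2(1-\pp)[F_2].
\]
Since $\langle(v\cdot n)\mh,f_a\rangle=\e u\cdot n=0$, we obtain
\begin{equation}\label{ha}
\nm{h_a}_w\le C\e^2,\qquad\int_{v\cdot n<0}h_a\mh\abs{v\cdot n}\ud v=0 .
\end{equation}
We make no attempt to correct $h_a$.

\section{Remainder Estimates}

Consider the linear problem
\begin{equation}\label{linear}
\e v\cdot\nx f+\lc[f]=S,\qquad f|_{\gamma_-}=\pp[f]+h,
\end{equation}
where $\nm{\nu^{-1}S}_w+\nm h_w<\infty$ and
\begin{equation}\label{compat}
\pk[S]=0\ \text{ in }\Omega,\qquad\int_{v\cdot n<0}h\mh\abs{v\cdot n}\ud v=0\ \text{ on }\p\Omega .
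\end{equation}

\subsection{Weighted $L^2$ Estimates}\label{sec:L2}

The following theorem is the core of the paper. Let $p(x),b(x),c(x)$ be the coefficients of $\pk[f]$ in \eqref{null}. Adding a constant multiple of $\mh$ to $f$ preserves \eqref{linear} and shifts $p$ by a constant. So we may arrange $\int_\Omega p=0$.

\begin{theorem}\label{thm:L2}
There is $L_0\ge1$ with the following property. Let $f\in\xx$ solve \eqref{linear}, with \eqref{compat} and $\int_\Omega p=0$. If $y\in\bar\Omega$ and $L_0\e\Lambda^4\le\ell\le1$, then
\[
\nm{f/\sigma}_\nu\le C\Lambda\Big(\big\|\sigma^{-\frac12}h\big\|_{\gamma_-}+\e^{-1}\big\|\nu^{-\frac12}S\big\|_2\Big).
\]
\end{theorem}

\begin{proof}
On $\p\Omega\times\R^2$ put $f^\p=f-\pp[f]$, so that $f^\p=h$ on $\gamma_-$. The function $f^\p$ has zero mass flux through each half-plane. Hence, on $\p\Omega$,
\begin{equation}\label{bdry}
\big\langle(v\cdot n)f,\mh\big\rangle=0,\qquad\br{(v\cdot n)f,f}=\big\langle(v\cdot n)f^\p,f^\p\big\rangle .
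\end{equation}
Introduce the finite quantities
\[
X=\nm{f/\sigma}_\nu,\quad Y=\big\|f^\perp/\sigma\big\|_\nu,\quad Z=\big\|\sigma^{-\frac12}f^\p\big\|_{\gamma_+},\quad D=\big\|\sigma^{-\frac12}h\big\|_{\gamma_-}+\e^{-1}\big\|\nu^{-\frac12}S\big\|_2 .
\]

\step{Step 1: Estimate of $p$.}
Because $\pk[S]=0$, mass and momentum are conserved. With \eqref{bdry}, this says
\begin{equation}\label{conserve}
\int_\Omega b\cdot\nx\chi=0\quad\text{for all }\chi\in H^1(\Omega),\qquad\nx p+\nx\cdot\big\langle B,f^\perp\big\rangle=0 .
\end{equation}
Lemma \ref{lem:elliptic}(ii) gives
\begin{equation}\label{pest}
\nm{p/\sigma}_2\le C\Lambda Y.
\end{equation}

\step{Step 2: Estimates of $b$ and $c$.}
Let $\phi$ and $\zeta$ vanish on $\p\Omega$ and solve
\[
-\gamma_1\Delta_x\phi+\nx\varpi=b/\sigma^2,\qquad\nx\cdot\phi=0,\qquad-2\gamma_2\Delta_x\zeta=c/\sigma^2 .
\]
Put $\Psi=\Psi_0[\phi,\zeta]+\e\Psi_1[\phi,\zeta]$. By Lemma \ref{lem:hilbert}, $\lc[\Psi]-\e v\cdot\nx\Psi=-\e^2v\cdot\nx\Psi_1$. Also $\Psi_0=0$ on $\p\Omega$ and $\br{S,\Psi_0}=0$. Test \eqref{linear} against $\Psi$, use \eqref{green}, and divide by $\e^2$:
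\[
-\int_\Omega\br{f,v\cdot\nx\Psi_1}=\e^{-1}\int_\Omega\br{S,\Psi_1}-\int_{\p\Omega}\big\langle(v\cdot n)f^\p,\Psi_1\big\rangle .
\]
The part $\pp[f]$ has dropped out of the last term because $\Psi_1$ is orthogonal to $v\mh$.

By Lemma \ref{lem:hilbert} and \eqref{conserve}, the contribution of $\pk[f]$ to the left side is $\nm{b/\sigma}_2^2+\nm{c/\sigma}_2^2$. The remaining terms are bounded by Cauchy's inequality and Lemma \ref{lem:elliptic}(i). We pair $f^\perp/\sigma$ with $\sigma\nx^2(\phi,\zeta)$, $S$ with $\nx(\phi,\zeta)$, and $\sigma^{-\frac12}f^\p$ with $\sigma^{\frac12}\nx(\phi,\zeta)$. This yields
\[
\nm{b/\sigma}_2^2+\nm{c/\sigma}_2^2\le C\Lambda\big(\nm{b/\sigma}_2+\nm{c/\sigma}_2\big)(Y+Z+D).
\]
Together with \eqref{pest}, we have
\begin{equation}\label{macro}
X\le C\Lambda(Y+Z+D).
\end{equation}

\step{Step 3: Energy estimate.}
Test \eqref{linear} against $f/(\e\sigma)$. By \eqref{green}, \eqref{bdry} and Lemma \ref{lem:K},
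\[
\frac12Z^2+\frac c\e\big\|\sigma^{-\frac12}f^\perp\big\|_\nu^2\le\frac12\big\|\sigma^{-\frac12}h\big\|_{\gamma_-}^2+\frac1\e\int_\Omega\frac{\langle S,f^\perp\rangle}\sigma+\frac12\int_\Omega\frac{\abs{\br{vf,f}}}{\sigma^2}.
\]
Since $\sigma\ge\ell\ge\e$, Young's inequality bounds the source term by $\frac c{2\e}\|\sigma^{-\frac12}f^\perp\|_\nu^2+CD^2$.

For the last term, Gaussian integration gives $\br{v\,\pk[f],\pk[f]}=2pb$. Hence
\[
\abs{\br{vf,f}}\le2\abs p\abs b+C\abs f_\nu|f^\perp|_\nu .
\]
By \eqref{pest}, the last term is therefore at most $C\Lambda XY$. Finally $\|\sigma^{-\frac12}f^\perp\|_\nu^2\ge\ell Y^2$. We conclude that
\begin{equation}\label{energy}
E^2:=Z^2+\frac\ell\e Y^2\le C\big(D^2+\Lambda XY\big).
\end{equation}

\step{Step 4: Synthesis.}
The assumption on $\ell$ gives $Y\le L_0^{-\frac12}\Lambda^{-2}E$, and \eqref{macro} gives $X\le C\Lambda(E+D)$. Insert both in \eqref{energy}:
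\[
E^2\le CD^2+CL_0^{-\frac12}E(E+D).
\]
For large $L_0$ this implies $E\le CD$, and so $X\le C\Lambda D$.
\end{proof}

\subsection{$L^\infty$ Estimates}

For the existence proof we include a parameter $t\in[0,1]$. Define
\[
T_tf=\Big(\e v\cdot\nx f+\nu f-tK[f],\ \ f|_{\gamma_-}-t\pp[f]\Big),
\]
so that \eqref{linear} reads $T_1f=(S,h)$. The next lemma does not need \eqref{compat}.

\begin{lemma}\label{lem:Linf}
Let $\e$ be small, $t\in[0,1]$, $f\in\xx$ and $T_tf=(S,h)$. Then
\[
\nm f_w\le C\big(\nm{\nu^{-1}S}_w+\nm h_w+\mathcal M\big),\qquad\mathcal M=\sup_{y\in\bar\Omega}\Big\|\big(\e^2+\abs{x-y}^2\big)^{-\frac12}f\Big\|_2 .
\]
\end{lemma}

\begin{proof}
Put $N=\nm f_w$, $D=\nm{\nu^{-1}S}_w+\nm h_w$ and $Z=\nm{z[f]}_{L^\infty}$. Let $\Theta(x)=\abs{f(x,\cdot)}_2$, extended by zero outside $\Omega$. Note that $\Theta\le CN$.

\step{Step 1: Mild formulation.}
Let $t_b(x,v)=\inf\{s>0:x-\e sv\notin\Omega\}$. For almost every $(x,v)$ in $\Omega\times\R^2$, and almost every $(x,v)$ in $\gamma_+$,
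\begin{equation}\label{duhamel}
f(x,v)=\ue^{-\nu t_b}\big(t\pp[f]+h\big)(x-\e t_bv,v)+\int_0^{t_b}\ue^{-\nu s}\big(tK[f]+S\big)(x-\e sv,v)\ud s .
\end{equation}
By \eqref{Kbound}, for every $\eta>0$,
\begin{equation}\label{pointwise}
w\abs f\le C\ue^{-\nu t_b}Z+D+\eta N+C_\eta I,\qquad I(x,v)=\int_0^\infty\nu\ue^{-\nu s}\Theta(x-\e sv)\ud s .
\end{equation}
Since $I\le\nm\Theta_{L^\infty}$, the choice $\eta=\frac12$ gives
\begin{equation}\label{Nbound}
N\le C\big(Z+D+\nm\Theta_{L^\infty}\big).
\end{equation}

\step{Step 2: Averaging in $v$.}
Let $x\in\bar\Omega$ and $0<\tau\le1$. Since $\nu/w\le C\br v^{-2}$, Minkowski's inequality gives
\[
\abs{w^{-1}I(x,\cdot)}_2\le C\int_0^\infty\ue^{-\nu_0s}\Big(\int\br v^{-4}\Theta(x-\e sv)^2\ud v\Big)^{\frac12}\ud s .
\]
For $s\le\tau$ the inner integral is at most $CN^2$. For $s\ge\tau$, the substitution $x'=x-\e sv$ bounds it by
\[
\int\br v^{-2}\Theta(x-\e sv)^2\ud v=\int_\Omega\frac{\Theta(x')^2}{\e^2s^2+\abs{x-x'}^2}\ud x'\le\tau^{-2}\mathcal M^2 .
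\]
Thus $\abs{w^{-1}I(x,\cdot)}_2\le C(\tau N+\tau^{-1}\mathcal M)$. Put
\[
W=D+\eta N+C_\eta\big(\tau N+\tau^{-1}\mathcal M\big).
\]
Divide \eqref{pointwise} by $w$ and take the $L^2$ norm in $v$. This gives $\nm\Theta_{L^\infty}\le C(Z+W)$.

\step{Step 3: Boundary term.}
The domain has an interior tangent disk of some fixed radius $r_0$ at each boundary point. Hence $t_b\ge2r_0\,(v\cdot n)/(\e\abs v^2)$ on $\gamma_+$. By dominated convergence,
\[
\int_{v\cdot n>0}\ue^{-\nu t_b}\mh\abs v\ud v\to0\quad\text{as }\e\to0,
\]
uniformly on $\p\Omega$. Insert \eqref{pointwise} in the definition of $z[f]$ and use Step 2. We get $Z\le o(1)Z+CW$, so $Z\le CW$ for small $\e$.

Now \eqref{Nbound} gives $N\le CW$, with $C$ independent of $\eta$ and $\tau$. Choose first $\eta$ and then $\tau$ small, and absorb the multiples of $N$.
\end{proof}

\subsection{Well-Posedness}

Put $\lambda=1+\abs{\ln\e}$ and
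\[
\xnm f=\nm f_\nu+\lambda^{-6}\nm f_w .
\]

\begin{theorem}\label{thm:linear}
Let $\e$ be small, depending on $w$, and assume \eqref{compat}. Then \eqref{linear} has a unique solution $f\in\xx$ satisfying \eqref{mass}, and
\begin{equation}\label{linest}
\xnm f\le C_1\e^{-1}\big\|\nu^{-\frac12}S\big\|_2+C\big(\nm{\nu^{-1}S}_w+\nm h_w\big).
\end{equation}
\end{theorem}

\begin{proof}
We prove the estimate first and deduce existence from it.

\step{Step 1: A priori estimate.}
Suppose first that $\int_\Omega p=0$, and put $\Sigma=\e^{-1}\|\nu^{-\frac12}S\|_2$. Theorem \ref{thm:L2} with $\ell=1$ gives
\[
\nm f_\nu\le C(\Omega,q_0)\big(\Sigma+\nm h_{\gamma_-}\big).
\]
Next take $\ell=L_0\e\lambda^4$. For small $\e$ we have $\e\le\ell\le1$, so $\Lambda\le\lambda$ and the theorem applies again. By \eqref{logint}, for every $y\in\bar\Omega$,
\[
\nm{f/\sigma}_2\le C\lambda^{\frac32}\big(\Sigma+\nm h_w\big).
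\]
Since $\sigma\le(\ell/\e)(\e^2+\abs{x-y}^2)^{\frac12}$, Lemma \ref{lem:Linf} yields
\[
\nm f_w\le C\lambda^{\frac{11}2}\big(\Sigma+\nm h_w+\nm{\nu^{-1}S}_w\big).
\]
To pass to the normalization \eqref{mass}, we add a multiple of $\mh$ whose coefficient is at most $C(\Omega)\nm f_2$. Both bounds survive. They imply \eqref{linest} once $\e$ is so small that $C\lambda^{-\frac12}\le1$.

In particular, the kernel of $T_1$ is spanned by $\mh$. This proves uniqueness.

\step{Step 2: Existence.}
Here $\e$ is fixed and constants may depend on it. The operators $T_t$ map $\xx$ boundedly into the space of all pairs $(S,h)$ with $D:=\nm{\nu^{-1}S}_w+\nm h_w<\infty$. They depend continuously on $t$, and \eqref{duhamel} shows that $T_0$ is invertible.

Let $T_tf=(S,h)$ and $N=\nm f_w$. Test the equation against $f$. We have $\nu-tK=(1-t)\nu+t\lc$, and
\[
\nm f_{\gamma_-}^2\le\nm{\pp[f]}_{\gamma_-}^2+CD(N+D)\le\nm f_{\gamma_+}^2+CD(N+D).
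\]
Hence $\|f^\perp\|_2^2\le CD(N+D)$. Lemma \ref{lem:Linf} gives $N\le C(D+\nm f_2)$, and so $N\le C(D+\nm{\pk[f]}_2)$. The equation bounds $\nm{\nu^{-1}v\cdot\nx f}_w$ by $C(N+D)$. Therefore
\[
\nm f_\xx\le C\big(D+\nm{\pk[f]}_2\big).
\]

The map $\pk:\xx\to L^2$ is compact. Indeed, apply (C) after cutting off in $x$ and $v$. Large velocities and a thin strip along $\p\Omega$ contribute uniformly little, because $\nm f_w$ is bounded.

By (D), $T_1$ has index zero, so its range has codimension one. By \eqref{green} with $\psi=\mh$, this range lies in the hyperplane
\[
\int_\Omega\int_{\R^2}S\mh\ud v\ud x+\e\int_{\p\Omega}\int_{v\cdot n<0}h\mh\abs{v\cdot n}\ud v=0 .
\]
It therefore equals this hyperplane, which contains all data satisfying \eqref{compat}. Adding a multiple of $\mh$ to a solution enforces \eqref{mass}.
\end{proof}

\section{Hydrodynamic Limits}

\begin{proof}[Proof of Theorem \ref{main}]
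Fix a weight $w$ and let $\e$ be small. Following \cite{AN}, we truncate the argument of the nonlinear term. Put
\[
\tilde f=\max\big(f,-\mh\big),\qquad\text{so that}\qquad|\tilde f|\le\abs f,\quad|\tilde f-\tilde g|\le\abs{f-g}.
\]
For $f\in\xx$, let $\mathcal G[f]$ be the solution given by Theorem \ref{thm:linear} for the data
\[
S=\Gamma[\tilde f,\tilde f],\qquad h=m^\e\big(1+z[f]\big).
\]
These data satisfy \eqref{compat}, by $\pk\Gamma[\tilde f,\tilde f]=0$ and \eqref{flux}.

\step{Step 1: Contraction.}
Let
\[
\mathcal B=\big\{f\in\xx:\ \|\br v^3f\|_{L^\infty}\le\kappa\e,\ \ \nm f_w\le\e^{\frac12}\big\}.
\]
For $f,g\in\mathcal B$, the data of $\mathcal G[f]-\mathcal G[g]$ are
\[
S=\Gamma[\tilde f-\tilde g,\tilde f]+\Gamma[\tilde g,\tilde f-\tilde g],\qquad h=m^\e z[f-g].
\]
By Lemma \ref{lem:Gamma} and \eqref{taylor},
\[
\e^{-1}\big\|\nu^{-\frac12}S\big\|_2\le C_2\kappa\nm{f-g}_\nu,\qquad\nm{\nu^{-1}S}_w+\nm h_w\le C\e^{\frac12}\nm{f-g}_w .
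\]
Choose $\kappa=(4C_1C_2)^{-1}$. For small $\e$, \eqref{linest} gives
\begin{equation}\label{contract}
\xnm{\mathcal G[f]-\mathcal G[g]}\le\Big(\frac14+C\e^{\frac12}\lambda^6\Big)\xnm{f-g}\le\frac12\xnm{f-g}.
\end{equation}
By Lemma \ref{lem:nsf}, we can now fix $C_*$ so that $\|\br v^3F_1\|_{L^\infty}\le\kappa/2$.

\step{Step 2: Error of the approximation.}
By \eqref{approx}, $\mathcal G[f_a]-f_a$ solves \eqref{linear} with boundary data $h_a$ and source
\[
S_a=\Gamma[\tilde f_a,\tilde f_a]-\Gamma[\e F_1,\e F_1]-\e^3v\cdot\nx F_2 .
\]
Condition \eqref{compat} holds by \eqref{approx} and \eqref{ha}. The truncation changes $\e F_1$ only where $\e\abs{F_1}>\mh$, and there by at most $\e\abs{F_1}\le\e^2\mhh F_1^2$. Hence
\[
|\tilde f_a-\e F_1|\le\e^2\big(\abs{F_2}+\mhh F_1^2\big),
\]
and Lemma \ref{lem:Gamma} gives $\|\nu^{-\frac12}S_a\|_2+\nm{\nu^{-1}S_a}_w\le C\e^3$. By \eqref{ha} and \eqref{linest},
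\[
\xnm{\mathcal G[f_a]-f_a}\le C\e^2 .
\]

\step{Step 3: Fixed point.}
Let $f^{(0)}=f_a$ and $f^{(j+1)}=\mathcal G[f^{(j)}]$. By induction and \eqref{contract}, for small $\e$ all iterates lie in $\mathcal B$ and
\[
\xnm{f^{(j+1)}-f^{(j)}}\le2^{-j}C\e^2 .
\]
Indeed, these bounds keep the iterates within $2C\e^2\lambda^6$ of $f_a$ in the norm $\nm\cdot_w$. By the equation, the iterates also converge in $\xx$. The limit $f\in\mathcal B$ satisfies \eqref{mass}, $\mathcal G[f]=f$ and $\xnm{f-f_a}\le C\e^2$. Since $f_a-\e F=\e^2F_2$, this gives \eqref{rate} for $f$.

\step{Step 4: Positivity.}
Put $\fs=\mu+\mh f$, $\fs^+=\max(\fs,0)=\mu+\mh\tilde f$, and $g=\tilde f-f\ge0$. Then $g\in\xx$, and the fixed point equation reads
\[
\e v\cdot\nx f=-\lc[f]+\Gamma[\tilde f,\tilde f]=\mhh Q[\fs^+,\fs^+]+\lc[g].
\]
Where $g>0$ we have $v\cdot\nx g=-v\cdot\nx f$. There also $\fs^+=0$, so $Q[\fs^+,\fs^+]\ge0$. Consequently
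\[
\e g\,v\cdot\nx g+g\,\lc[g]\le0\quad\text{almost everywhere}.
\]
On $\gamma_-$ we have $\fs=\mu_b^\e(1+z[f])>0$, so $g=0$ there. Green's identity gives $\int_\Omega\br{\lc[g],g}\le0$. Thus $g(x,\cdot)\in\nk$ for almost every $x$.

But $g=0$ for $\abs v\le1$, because $\abs f\le\kappa\e<\mh$ there. An element of $\nk$ that vanishes on a disk is zero, so $g=0$. Hence $\fs\ge0$ and $f$ solves \eqref{perturbed}.

Finally $\e v\cdot\nx\fs\ge-C\br v\fs$. Integrating along chords from the positive in-flow values gives $\fs>0$ almost everywhere.

\step{Step 5: Uniqueness.}
Take $w=\br v^3$. Any solution of \eqref{perturbed} with $\|\br v^3f\|_{L^\infty}\le\kappa\e$ lies in $\xx$ by the equation, and hence in $\mathcal B$ for small $\e$. Step 1 applies equally without the truncation. It shows that two such solutions satisfying \eqref{mass} coincide.

The constants $\kappa$ and $C_*$ do not depend on $w$. So for each $w$ and all small $\e$, the solution built in Steps 1--4 is this unique solution $f^\e$. The theorem follows.
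\end{proof}

\end{document}
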